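\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Asymptoticity of grafting and Teichm\"{u}ller rays]{A short proof of the asymptoticity of grafting and Teichm\"{u}ller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gupta's theorem that grafting along an arational lamination or a multicurve traces out a path asymptotic to a Teichm\"{u}ller geodesic ray. In the arational case no quasiconformal map is constructed. We pull back extremal metrics by the map that collapses the hyperbolic part of the grafted surface, bound their area by the mean value inequality, and apply Kerckhoff's formula. In both cases the proof gives an explicit bound on the distance between the rays.
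\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textit{complex projective structure} on a closed oriented surface $S_g$ of genus $g\geq 2$ is a geometric structure modelled on $\mathbb{C}P^1$ and its M\"{o}bius group. Every hyperbolic surface carries one, and Thurston's \textit{grafting} produces all the others by thickening a measured geodesic lamination into a euclidean region (see \cite{KamTan}, \cite{Dum}). If only the conformal structure is kept, a hyperbolic surface $X$ and a measured lamination $\lambda$ give a path $X_t=gr_{t\lambda}X$ in Teichm\"{u}ller space $\mathcal{T}_g$, called a \textit{grafting ray}.

The lamination $\lambda$ also defines a \textit{Teichm\"{u}ller ray} from each $Y\in\mathcal{T}_g$. We write $Y_t$, $t\geq 1$, for the point of this ray at distance $\frac12\ln t$ from $Y$. One ray is \textit{asymptotic} to another if the Teichm\"{u}ller distance from its points to the other ray tends to zero. Our purpose is to give a simpler proof of the main theorem of \cite{Gup1}:

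\begin{thm}[Gupta]\label{thm:main}
Suppose that $X\in\mathcal{T}_g$ and that $\lambda\in\mathcal{ML}$ is either arational or a weighted multicurve. Then for some $Y\in\mathcal{T}_g$ the grafting ray of $(X,\lambda)$ and the Teichm\"{u}ller ray of $(Y,\lambda)$ are asymptotic. More precisely, $d_{\mathcal{T}}(X_t,Y_t)\to 0$ as $t\to\infty$.
\end{thm}

As in \cite{Gup1} and \cite{Gup2}, \textit{arational} means that $\lambda$ is minimal and that its complementary regions are ideal triangles. The proof also gives rates. In the arational case the distance is $O(\delta_t^{-4/3})$, where $\delta_t\to\infty$ is the length of the shortest saddle connection of the flat surface $Y_t$, and the constant depends only on $g$. For a multicurve the distance is $O(1/t)$.

Earlier comparisons of the two kinds of rays are due to D\'{\i}az and Kim \cite{DiazKim} and to Choi, Dumas and Rafi \cite{CDR}, who proved that they stay a bounded distance apart. Gupta's proof of the arational case cuts $X_t$ along a long, thin train track and maps each piece almost conformally to a flat model. The maps are then adjusted to agree along the edges, and are repaired near the singularities by a quasisymmetric extension lemma. The sequel \cite{Gup2} treats all measured laminations, using these constructions together with conformal limits and half-plane differentials. Baba \cite{Baba} proves a uniform version for certain families of rays, with a strategy based on Gupta's. We reprove neither these extensions nor the density theorems of \cite{Gup1}.

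The flat surfaces $Y_t$ below are those chosen in \cite{Gup1}. In the arational case they come from collapsing along Thurston's horocyclic foliation \cite{Thu}. Such collapses are studied for general laminations, under the name \textit{deflation}, by Calderon and Farre \cite{CF} and by Monti \cite{Monti}, who uses them to compare grafted and flat surfaces in the Gromov--Hausdorff sense. Length-area estimates in the Thurston metric go back to Tanigawa \cite{Tan} and McMullen \cite{McM}. The fact that holomorphic quadratic differentials give little area to small sets is combined with extremal length by Kahn, Pilgrim and Thurston \cite{KPT}.

What we add is the observation that the collapsing map, although it is not injective, already bounds the Teichm\"{u}ller distance. This removes the train track, the maps of the pieces, their gluing and the extension lemma. Our treatment of multicurves is Gupta's argument condensed into one formula. No result of \cite{Gup1} or \cite{Gup2} is used.

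\section{Preliminaries}

\textbf{Teichm\"{u}ller distance and extremal length.}
The distance $d_{\mathcal{T}}(Z,W)$ is $\frac12\ln K$, where $K$ is the least dilatation of a quasiconformal map $Z\to W$ that respects the markings. The \textit{extremal length} of an essential simple closed curve $\gamma$ on $Z$ is
\[
\Ext_Z(\gamma)=\sup_\rho\frac{\ell_\rho(\gamma)^2}{\Area(\rho)}.
\]
Here $\rho$ ranges over Borel conformal metrics of finite positive area, and $\ell_\rho(\gamma)$ is the infimum of the $\rho$-lengths of rectifiable loops homotopic to $\gamma$. Kerckhoff's formula \cite[Theorem 4]{Ker} states that for all $Z,W\in\mathcal{T}_g$,
\begin{equation}\label{eq:ker}
d_{\mathcal{T}}(Z,W)=\frac12\ln\,\sup_\gamma\frac{\Ext_W(\gamma)}{\Ext_Z(\gamma)}.
\end{equation}

\textbf{Quadratic differentials and Teichm\"{u}ller rays.}
A nonzero holomorphic quadratic differential $\psi$ on $W$ defines a singular flat metric $|\psi|^{1/2}$, with area $\|\psi\|=\int|\psi|$ and length function $\ell_\psi$. By the theorem of Jenkins and Strebel (\cite{Jen}, \cite[\S21]{Streb}, see also \cite{Ker}), for each $\gamma$ there is such a $\psi$ with
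\begin{equation}\label{eq:js}
\Ext_W(\gamma)=\ell_\psi(\gamma)^2/\|\psi\|.
\end{equation}

A \textit{saddle connection} is a straight segment between zeros with no zero in its interior. Only finitely many are shorter than a given length. Every essential loop is homotopic to a concatenation of saddle connections of no greater length, and the universal cover of the flat surface is a complete CAT(0) space.

On each $Y\in\mathcal{T}_g$ there is a unique differential $q$ whose vertical measured foliation is equivalent to $\lambda$ \cite{HM}. Multiplying horizontal lengths by $t$ and leaving vertical lengths unchanged gives a flat surface $(Y_t,q_t)$. The surfaces $Y_t$, $t\geq1$, form the Teichm\"{u}ller ray of $(Y,\lambda)$.

\medskip
\textbf{Grafting and the Thurston metric.}
If $\lambda=\sum c_i\gamma_i$ is a multicurve, $X_t$ is obtained by inserting a euclidean cylinder of width $tc_i$ at each closed geodesic $\gamma_i$.

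If $\lambda$ has no closed leaves, grafting is described by the bending cocycle (\cite{EM}, \cite{KamTan}, \cite{Dum}). Identify the universal cover of $X$ with $\mathbb{H}^2\subset\mathbb{C}P^1$ and fix a base point. Approximate the transverse measure of $t\lambda$ between the base point and a point $p$ by finitely many weighted leaves. Multiply, in order, the elliptic M\"{o}bius maps that fix the endpoints of these leaves and rotate by their weights. As the approximation improves, the product converges to some $\beta_t(p)\in PSL_2(\mathbb{C})$. Then $X_t$ is the marked surface $X$ with the conformal charts given by the developing map $p\mapsto\beta_t(p)(p)$.

The \textit{Thurston metric} $ds_t$ is a continuous conformal metric on $X_t$ which agrees with the hyperbolic metric of $X$ away from $\lambda$ (\cite{KulPink}, \cite{Dum}). We write $dA_t$ for its area form.

\section{An overview of the proofs}

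\subsection{The arational case}
By \eqref{eq:ker} it is enough to compare extremal lengths in one direction. Collapsing the ideal triangles gives a map $X_t\to Y_t$ that does not increase lengths. So an extremal metric $|\psi|^{1/2}$ on $Y_t$ pulls back to a conformal metric on $X_t$ in which no homotopy class is shorter.

The area of this metric exceeds $\|\psi\|$ only by the contribution of the triangles. That contribution is the integral of $|\psi/q_t|$ against a measure whose total mass does not depend on $t$. On the other hand, $Y_t$ contains ever larger embedded disks, so the mean value inequality makes the integral small compared with $\|\psi\|$, uniformly in $\psi$.

\subsection{The multicurve case}
The infinitely grafted surface has two cylindrical coordinates at each end, one from grafting and one from Strebel's theorem. Gluing the ends in the first gives $X_t$, and gluing them in the second gives $Y_t$. The coordinates differ by a bounded function, which we cut off over a length proportional to $t$.

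\section{The arational case}

\begin{prop}\label{prop:arat}
Let $X\in\mathcal{T}_g$ and let $\lambda$ be arational. There is a $Y\in\mathcal{T}_g$ with the following properties. The length $\delta_t$ of the shortest saddle connection of $(Y_t,q_t)$ tends to infinity, and whenever $\delta_t\geq 8$,
\[
d_{\mathcal{T}}(X_t,Y_t)\leq C(g-1)\,\delta_t^{-4/3},
\]
where $C$ is a universal constant.
\end{prop}

\subsection{The flat surface}\label{sec:flat}
We recall the classical collapsing construction (\cite{Thu}, \cite{CassBl}). Note that $\lambda$ has zero area and no isolated leaves, and that its transverse measure has full support and no atoms.

In each of the $4g-4$ complementary triangles, draw the three mutually tangent horocyclic arcs centred at the vertices. They have length $1$ and bound a compact central piece. Let $V$ be the union of these disjoint pieces. The rest of $X\setminus\lambda$ consists of $12g-12$ \textit{spikes}, each isometric to
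\begin{equation}\label{eq:spike}
\{0<s<1,\ \tau>0\}\quad\text{with the metric}\quad d\tau^2+e^{-2\tau}ds^2 .
\end{equation}
The leaves of $\lambda$ and the geodesics $s=\mathrm{const}$ foliate $X\setminus V$. Since they are disjoint geodesics, their direction field is locally Lipschitz. The orthogonal foliation is the \textit{horocyclic foliation}.

A \textit{box} is a closed rectangle in $X\setminus V$ with its left and right sides on $\lambda$, and its top and bottom on leaves of the horocyclic foliation. It has oriented coordinates $(u,y)\in[0,U]\times[0,H]$: follow the bottom side for length $u$, and then the geodesic leaf for length $y$. The horocyclic leaves are the lines $y=\mathrm{const}$. The lamination meets the box in $K\times[0,H]$, where $K$ is a compact set of length zero whose complementary intervals, the \textit{gaps}, cross spikes. Let $m(u)$ be the transverse measure of $[0,u]$. The function $m$ is continuous and nondecreasing, and its intervals of constancy are the closures of the gaps.

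Let $f:X\to Y$ be the quotient map that collapses to a point each central piece, and each closed horocyclic arc $\tau=\mathrm{const}$ across a spike. Every fibre outside $V$ lies in the interior of a box. The functions $m(u)+iy$ therefore give charts on $Y\setminus f(V)$, and the transition maps have the form $\zeta\mapsto\pm\zeta+\mathrm{const}$. The $j$-th spike collapses onto an infinite vertical ray $L_j(\tau)$, parametrized by arclength and issuing from a point of $f(V)$. At each such point three flat half-disks are joined along three of these rays, so the cone angle is $3\pi$.

Thus $Y$ is a closed Riemann surface, and $q=d\zeta^2$ is a holomorphic quadratic differential with simple zeros at $f(V)$. The fibres of $f$ are points, arcs and disks, so $f$ is homotopic to a homeomorphism, and we use it to mark $Y$. By construction the vertical measured foliation of $q$ is $\lambda$. Let
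\[
f_t:X_t\to Y_t
\]
be $f$ followed by the horizontal stretch. It respects the markings, and in a box it is $(u,y)\mapsto t\,m(u)+iy$.

The rays $L_j$ are all the vertical rays that issue from zeros, and none of them ends at a zero. So $q$ has no vertical saddle connection. It follows that the length of each saddle connection is nondecreasing in $t$ and tends to infinity. Only finitely many are shorter than a given bound at $t=1$, and hence
\begin{equation}\label{eq:delta}
\delta_t\to\infty .
\end{equation}

\subsection{Length and area under the collapse}

\begin{lem}\label{lem:collapse}
Give $X_t$ the Thurston metric and $Y_t$ the flat metric of $q_t$.
\begin{enumerate}
\item[(i)] The map $f_t$ does not increase the length of any path in $X_t\setminus V$.
\item[(ii)] For every Borel function $\phi\geq0$ on $Y_t\setminus f_t(V)$,
\[
\int_{X_t\setminus V}(\phi\circ f_t)\,dA_t=\int_{Y_t}\phi\,|q_t|+\sum_{j=1}^{12g-12}\int_0^\infty\phi(L_j(\tau))\,e^{-\tau}d\tau .
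\]
\end{enumerate}
\end{lem}

\begin{proof}
In a box, replace $u$ by the coordinate $\xi=u+t\,m(u)$. This translates each gap and turns $K$ into a set $K_t$. Since the gaps have full measure in the coordinate $u$, we have $t\,m(u)=|K_t\cap[0,\xi]|$. Put $\sigma(\xi)=0$ on $K_t$. On a gap put $\sigma=1$ if the spike widens as $y$ increases, and $\sigma=-1$ if it narrows. We claim that $(\xi,y)$ are locally bi-Lipschitz coordinates on $X_t$, in which
\begin{equation}\label{eq:metric}
ds_t^2=e^{2\sigma(\xi)y}d\xi^2+dy^2 .
\end{equation}

The lemma follows from this claim. In these coordinates $f_t=x(\xi)+iy$, where $dx=1_{K_t}\,d\xi$, so $dx^2+dy^2\leq ds_t^2$. This proves (i). On $\lambda$ we have $dA_t=d\xi\,dy$, and $x$ carries Lebesgue measure on $K_t$ to Lebesgue measure on an interval. So $\lambda\setminus V$ contributes the first term in (ii). By \eqref{eq:spike}, the $j$-th spike contributes the $j$-th term of the sum.

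To verify the claim we write down the developing map. Let $A_{-1},A_0,A_1\in\mathfrak{sl}_2(\mathbb{C})$ generate the flows $z\mapsto z+\theta$, $z\mapsto e^{-i\theta}z$ and $z\mapsto z/(1+\theta z)$. The vector field of $A_\sigma$ takes the value $e^{(1+\sigma)y}$ at $z=ie^y$. Let $M(\xi)$ be the Lipschitz solution of
\[
dM/d\xi=MA_{\sigma(\xi)},\qquad M(0)=I,
\]
and put $D(\xi,y)=M(\xi)(ie^y)$. Along any Lipschitz path the chain rule gives, almost everywhere,
\begin{equation}\label{eq:dD}
dD=G\cdot\bigl(e^{\sigma(\xi)y}d\xi+i\,dy\bigr),
\end{equation}
where $G(\xi,y)$ is $e^y$ times the derivative of the M\"{o}bius map $M(\xi)$ at $ie^y$. In any affine chart of $\mathbb{C}P^1$ the function $G$ is continuous and nonzero. Integrating \eqref{eq:dD} along short segments shows that $D$ is locally bi-Lipschitz.

For $t=0$, the map $D$ parametrizes a lift of the box to $\mathbb{H}^2$. Indeed, the frame adapted to the geodesic foliation varies in a Lipschitz way along the bottom side. Across each gap it moves by the parabolic flow that fixes the vertex of the spike. So it satisfies the equation for $M$ almost everywhere.

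For $t>0$, approximate $t\,dm$ weakly by measures on $K$ with finitely many atoms and the same total mass. For the $n$-th of these, define $\sigma_n$ by inserting into $[0,U]$, at each atom of mass $\theta$, an interval of length $\theta$ on which $\sigma_n=0$. This inserts a factor $\exp(\theta A_0)$ into the solution, which is the rotation by $\theta$ about the corresponding leaf. So the solution $M_n$ gives the $n$-th approximation to the developing map described in \S2. The position of each gap converges and the gaps have finite total length, so $\sigma_n\to\sigma$ in $L^1$. By Gronwall's inequality $M_n\to M$ uniformly. Hence $D$ is the developing map of $X_t$.

By \eqref{eq:dD}, the right side of \eqref{eq:metric} is the continuous conformal metric $|dD|^2/|G|^2$. It is the hyperbolic metric on the spikes, which are dense, so it is the Thurston metric.
\end{proof}

\subsection{A mean value estimate}

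\begin{lem}\label{lem:mean}
Let $q$ be a holomorphic quadratic differential with simple zeros on a closed surface of genus at least two, and suppose that all its saddle connections have length at least $\delta\geq8$. Then for every holomorphic quadratic differential $\psi$ and every vertical segment $I$ of length $1$,
\[
\int_I|\psi/q|\,dy\leq C_0\,\delta^{-4/3}\|\psi\|,
\]
where $C_0$ is a universal constant.
\end{lem}

\begin{proof}
Put $R=\delta/4$ and lift $I$ to the universal cover. There, distinct zeros are at least $4R$ apart. Essential loops have length at least $4R$, so an open ball of radius $2R$ projects injectively to the surface. The integral of $|\psi|$ over such a ball is therefore at most $\|\psi\|$.

Suppose first that $I$ stays at distance at least $R$ from the zeros. Each of its points is then the centre of a euclidean disk of radius $R$, on which $\psi/q$ is holomorphic. The mean value inequality gives $|\psi/q|\leq\|\psi\|/(\pi R^2)$ on $I$, which suffices.

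Otherwise $I$ lies within distance $R+1\leq 3R/2$ of a zero $o$. The ball of radius $2R$ about $o$ has a coordinate $z$, $|z|<1$, in which $q=9R^2z\,dz^2$. The distance to $o$ is $r=2R|z|^{3/2}$, so on $I$ we have $|z|\leq(3/4)^{2/3}<5/6$. Write $\psi=\psi(z)dz^2$. The mean value inequality on disks of radius $1/6$ gives $|\psi(z)|\leq 36\|\psi\|/\pi$ on $I$, and hence
\[
|\psi/q|\leq\frac{4\|\psi\|}{\pi R^2|z|}=\frac{4\cdot2^{2/3}}{\pi}\,R^{-4/3}\,r^{-2/3}\,\|\psi\| .
\]
Let $y_0$ be the parameter of the point of $I$ closest to $o$. Since $I$ is a minimizing geodesic, $|y-y_0|\leq r(y)+r(y_0)\leq2r(y)$. Thus
\[
\int_I r^{-2/3}dy\leq2\int_0^1(y/2)^{-2/3}dy=6\cdot2^{2/3},
\]
and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:arat}}

\begin{proof}
Take $Y$ as in \S\ref{sec:flat}, so that \eqref{eq:delta} holds, and fix $t$ with $\delta_t\geq8$. Given a simple closed curve $\gamma$, choose $\psi$ on $Y_t$ as in \eqref{eq:js} and put $\phi=|\psi/q_t|$. Define a conformal metric on $X_t$ by
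\[
\rho=(\phi\circ f_t)^{1/2}\,ds_t\ \text{ on } X_t\setminus V,\qquad\rho=0\ \text{ on } V .
\]

Let $\alpha$ be a rectifiable loop on $X_t$ homotopic to $\gamma$. By Lemma \ref{lem:collapse}(i), the $\rho$-length of each subarc of $\alpha$ that avoids $V$ is at least the $\psi$-length of its image. The rest of $\alpha$ is sent into the finite set $f_t(V)$, which contributes nothing to the length of $f_t\circ\alpha$. As $f_t\circ\alpha$ is homotopic to $\gamma$, we obtain
\[
\ell_\rho(\gamma)\geq\ell_\psi(\gamma).
\]

Next apply Lemma \ref{lem:collapse}(ii), and then Lemma \ref{lem:mean} to the segments $L_j([n,n+1])$. Since $\sum_{n\geq0}e^{-n}<2$,
\[
\Area(\rho)=\|\psi\|+\sum_j\int_0^\infty\phi(L_j(\tau))\,e^{-\tau}d\tau\leq(1+\epsilon)\|\psi\|,
\]
where $\epsilon=24(g-1)C_0\,\delta_t^{-4/3}$. Therefore
\[
\Ext_{X_t}(\gamma)\geq\frac{\ell_\rho(\gamma)^2}{\Area(\rho)}\geq\frac{\ell_\psi(\gamma)^2}{(1+\epsilon)\|\psi\|}=\frac{\Ext_{Y_t}(\gamma)}{1+\epsilon}.
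\]
The number $\epsilon$ does not depend on $\gamma$, so \eqref{eq:ker} gives $d_{\mathcal{T}}(X_t,Y_t)\leq\epsilon/2$.
\end{proof}

\textit{Remark.} The area of $q_t$ is proportional to $t$. If the surfaces $Y_t$, rescaled to unit area, have no saddle connection shorter than a fixed constant, then $\delta_t$ is at least a multiple of $\sqrt t$, and $d_{\mathcal{T}}(X_t,Y_t)=O(t^{-2/3})$.

\section{The multi-curve case}

We use the following theorem of Strebel \cite[Theorem 23.5]{Streb}, with the sign of the differential chosen to make its closed trajectories vertical.

\begin{thm}[Strebel]\label{thm:streb}
Let $\Sigma$ be a compact Riemann surface with finitely many punctures, at least one, and with $\chi(\Sigma)<0$. Assign a number $\ell>0$ to each puncture. Then $\Sigma$ carries a holomorphic quadratic differential for which the complement of a compact graph of vertical segments is a disjoint union of punctured disks, one for each puncture. Each disk has a conformal coordinate $w\in\{\re w>0\}/i\ell\mathbb{Z}$ in which the differential is $dw^2$.
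\end{thm}

\begin{prop}\label{prop:multi}
Let $X\in\mathcal{T}_g$ and let $\lambda=\sum c_i\gamma_i$ be a weighted multicurve. There is a $Y\in\mathcal{T}_g$ such that $d_{\mathcal{T}}(X_t,Y_t)=O(1/t)$ as $t\to\infty$.
\end{prop}

\begin{proof}
\textit{The two gluings.} Cut $X$ along the geodesics $\gamma_i$, and let $\ell_i$ be their lengths. Attach a half-infinite cylinder $\{\re z\geq0\}/i\ell_i\mathbb{Z}$ to each side of $\gamma_i$, and call the resulting punctured surface $X^\infty$. Choose the coordinates $z,z'$ on the two cylinders at $\gamma_i$ so that $X$ is recovered by gluing their boundaries by $z+z'=0$. Then $X_t$ is obtained by truncating both cylinders at real part $tc_i/2$ and gluing by $z+z'=tc_i$.

Apply Theorem \ref{thm:streb} to each component of $X^\infty$, assigning $\ell_i$ to both punctures that come from $\gamma_i$. This gives coordinates $w,w'$ at these punctures. Define $Y_t$ by truncating these cylinders at real part $tc_i/2$ and gluing by $w+w'=tc_i$. The differential $dw^2$ descends to $Y_t$ and divides it into cylinders of width $tc_i$, foliated by closed vertical leaves. Moreover $Y_t$ is obtained from $Y=Y_1$ by multiplying horizontal lengths by $t$.

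\textit{The map.} Consider one end of $X^\infty$, drop the index $i$, and put $a=tc/2$. Both $e^{-2\pi z/\ell}$ and $e^{-2\pi w/\ell}$ are holomorphic coordinates that vanish at the puncture. So for large $\re z$ we have $w=z+h(z)$, where $h$ is a holomorphic function of $e^{-2\pi z/\ell}$ near $0$. In particular $h$ is bounded and $h'(z)=O(e^{-2\pi\re z/\ell})$.

Fix a smooth function $\eta:\mathbb{R}\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. For large $t$ define $F_t:X^\infty\to X^\infty$ as follows. In each end, a point with $\re z\geq a/4$ is sent to the point with coordinate
\begin{equation}\label{eq:cut}
w=z+\eta\Bigl(\frac{\re z}{a}\Bigr)h(z).
\end{equation}
All other points are fixed. This map is smooth, because \eqref{eq:cut} describes the identity where $\re z\leq a/2$. The derivative of \eqref{eq:cut} differs from the identity matrix by $O(1/t)$. So $F_t$ is a proper local diffeomorphism homotopic to the identity, and hence a diffeomorphism. Its dilatation is $1+O(1/t)$.

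On $\{\re z\geq a\}$ the map is $w=z$. It therefore matches the two truncations and the two gluings, and descends to a $(1+O(1/t))$-quasiconformal homeomorphism $X_t\to Y_t$.

\textit{The marking.} Identify $X_t$ with $X_1$, and $Y_t$ with $Y$, by stretching the cylinders linearly. Our homeomorphisms then depend continuously on $t$, so for large $t$ they lie in one isotopy class. Use this class to mark $Y$. It takes $\gamma_i$ to the core of the flat cylinder of width $c_i$, so the vertical foliation of $Y$ is $\lambda$. Thus $Y_t$ is the Teichm\"{u}ller ray of $(Y,\lambda)$, the homeomorphisms respect the markings, and $d_{\mathcal{T}}(X_t,Y_t)=O(1/t)$.
\end{proof}

Propositions \ref{prop:arat} and \ref{prop:multi} together prove Theorem \ref{thm:main}.

\end{document}
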